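# A short proof that Kneser graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merino, Mütze and Namrata proved that the Kneser graph $K(n,k)$ has a Hamilton cycle for all $n\ge 2k+1$, except for the Petersen graph. We give a short, elementary and self-contained proof of this theorem.

## 1. Introduction

The Kneser graph $K(n,k)$ has the $k$-subsets of an $n$-set as its vertices. Two vertices are adjacent if they are disjoint.

**Theorem** (Merino, Mütze and Namrata [7]). *If $k\ge1$, $n\ge 2k+1$ and $(n,k)\ne(5,2)$, then $K(n,k)$ has a Hamilton cycle.*

**Previous work.** The only complete proof I know of is spread over three papers. Mütze, Nummenpalo and Walczak [8] settled $n=2k+1$. An inductive construction of Johnson [6] then gives $n=2k+2$. The range $n\ge2k+3$, by far the longest part, is treated in [7]. That argument decomposes each vertex into "gliders", derives their equations of motion, and shows that the resulting linear system is nonsingular. It then joins cycles by nine rules, found with computer help, whose compatibility is checked pair by pair.

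Other methods cover parts of the range. Chen [3] treated $n\ge2.62k+1$. Short proofs are known when $k\mid n$ and $n\ge3k$ (Chen and Füredi [4]) and when $n\ge4k$ (Bellmann and Schülke [1]). A theorem of Bradač and Janzer [2] on sublinear expanders applies when $n-2k$ exceeds a large constant.

**What is new.** Sections 2–5 give one short argument for all $n\ge 2k+2$. It replaces both the proof in [7] and the use of [6], and it does not depend on the case $n=2k+1$. There are three simplifications.

1. A double count (Lemma 1) replaces the equations of motion and the linear algebra.
2. We follow a single shortest run of equal bits (Lemma 2), so gliders are never defined.
3. We merge several cycles at once (Lemma 3). This allows one joining rule in place of nine, and the rule always decreases a simple potential.

Several ideas come from [7]: the cycle factor, the 4-cycles used for joining, and the plan of shrinking a smallest piece of a vertex at a fixed position, placed according to the parity of its size.

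To keep the whole theorem self-contained, Section 6 proves the case $n=2k+1$. That section is a condensed version of the construction in [8], and I claim no new idea there. A reader who prefers to quote [8], as [7] does, can stop after Section 5.

Throughout, a *Dyck word* is a binary word, possibly empty, with equally many 1s and 0s and no prefix containing more 0s than 1s.

## 2. The cycle factor

Until the end of Section 5, assume $n\ge 2k+2$. Identify subsets of $\mathbb Z_n$ with cyclic binary words.

Let $x$ be a cyclic word with fewer 1s than 0s. As in [5], read 1 as an opening bracket and 0 as a closing bracket, and match the brackets cyclically. Every 1 is matched. The unmatched positions are called *free*, and we write $\diamond$ for a free 0.

Between consecutive free positions lies a Dyck word. It splits uniquely into pieces $1w0$ with $w$ a Dyck word. These pieces are the *mountains* of $x$. Conversely, whenever $x$ is cut into Dyck words and single 0s, those single 0s are the free ones.

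Let $f(x)$ be obtained by complementing every mountain. Thus $f(x)$ is the set of positions of the matched 0s of $x$, and it is disjoint from $x$. Matching the brackets of $f(x)$ from right to left recovers the same pairs. Hence $f$ permutes the vertices of $K(n,k)$, and we call its cycles *orbits*. (The map $f$ is also known as the periodic box-ball system [10].)

Let $d(x)$ be the number of cyclic occurrences of $10$ in $x$. This is also the number of occurrences of $01$.

**Lemma 1.** *Let $C$ be an orbit. Then $d$ is constant on $C$, we have $|C|\ge3$, and every position is free in some vertex of $C$.*

*Proof.* An occurrence of $10$ in $x$ is a matched pair, so it becomes $01$ in $f(x)$. Hence $d(f(x))\ge d(x)$, and going around $C$ forces equality.

Let $N_i$ be the number of vertices of $C$ with a 1 in position $i$. The same observation gives
$$N_i-N_{i+1}=\#\{x\in C: x_ix_{i+1}=10\}-\#\{x\in C:x_ix_{i+1}=01\}\le0 .$$
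Going around $\mathbb Z_n$, all $N_i$ are equal, so $N_i=k|C|/n$. This is a positive integer, so $|C|\ge n/k>2$. Position $i$ is matched in $x$ exactly when $i\in x$ or $i\in f(x)$. This happens for $2N_i<|C|$ vertices of $C$. ∎

Write $d(C)$ for the value of $d$ on $C$. A *run* is a maximal cyclic interval of equal bits, with no distinction between free and matched 0s. Let $r(C)$ be the least length of a run in any vertex of $C$.

**Lemma 2.** *Let $C$ be an orbit, $r=r(C)$, and $p\in\mathbb Z_n$. Some vertex of $C$ contains $\diamond1^r0^r$ with $p$ in the part $1^r$, and some vertex of $C$ contains $\diamond1^r0^r$ with $p$ in the part $0^r$.*

*Proof.* Let the interval $I$ be a run of length $r$ in $x\in C$, and let $q$ be the position just before $I$.

Suppose that $q$ is matched. All of $I$ is matched, because a run of $r$ 0s is preceded by at least $r$ 1s. The position after $I$ is also matched, because it holds either a 1 or a 0 that directly follows a 1. So $f$ complements $I$ and both its neighbours, and $I$ is a run of $f(x)$.

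By Lemma 1, repeated application of $f$ therefore leads to a vertex in which $I$ is a run and $q$ is free. There $I$ consists of 1s and is followed by at least $r$ 0s. So we see $\diamond1^r0^r$, with the 1s on $I$ and the 0s on $I+r$. The position after this mountain is free or holds a 1. Hence $I+r$ is a run of 1s in the next vertex of $C$.

Repeating the argument, for every $j\ge0$ some vertex of $C$ contains $\diamond1^r0^r$ with the 1s on $I+jr$ and the 0s on $I+(j+1)r$. Each of these two families of intervals covers $\mathbb Z_n$. ∎

## 3. Merging cycles

A *routing* is a permutation $g$ of the vertices such that $x\cap g(x)=\emptyset$ for all $x$. For example, $f$ is a routing.

Let $z$ be a $(k-1)$-subset of $\mathbb Z_n$. It has $n-2k+2\ge4$ free positions. For a free position $a$, let $a^+$ be the next free position to the right, and call the vertex $z+a:=z\cup\{a\}$ a *child* of $z$.

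In $z+a$, the new 1 is matched to $a^+$ and all other pairs are unchanged. So $f(z+a)=f(z)\cup\{a^+\}$. Consequently, for free positions $a,b$ of $z$,
$$z+a\ \text{ is disjoint from }\ f(z+b)\quad\text{unless } a=b^+. \tag{1}$$

**Lemma 3.** *Let $S$ be a set of children of $z$ such that $|S|\ge4$ or $S=\{z+a,\ z+a^{++}\}$. Let $g$ be a routing that agrees with $f$ on $S$. By permuting the values of $g$ on $S$, we can obtain a routing in which the cycles of $g$ that meet $S$ are merged into one.*

*Proof.* Let $S=\{z+a,z+a^{++}\}$. If these two vertices lie on different cycles, exchange their images. This is allowed by (1), since $z$ has at least four free positions.

Now let $|S|\ge4$. Deleting the arcs $x\to g(x)$ with $x\in S$ cuts the cycles meeting $S$ into $|S|$ directed paths. Each path starts in $f(S)$ and ends in $S$. Call an ordered pair $(P,Q)$ of distinct paths *bad* if the last vertex of $P$ intersects the first vertex of $Q$. By (1), each path is the first member of at most one bad pair and the second member of at most one. We need a cyclic order of the paths in which no consecutive pair is bad.

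We first order three or four of the paths. If there is no bad pair, any order works. Otherwise let $(P,Q)$ be bad, and let $R,R'$ be two other paths. Use the cyclic order $P,R,Q,R'$ if $(Q,P)$ is also bad, and $Q,P,R$ if it is not.

Now insert the remaining paths one at a time. Each time there are at least three gaps, and at most two of them are forbidden. ∎

## 4. The joining rule

Fix the position $p=2k$. Call an interval of length $2s$ *anchored* if

- $s$ is even and $p$ lies in its first half, or
- $s$ is odd and $p$ lies in its second half.

For a mountain $B$, let $\widehat B$ be its interval extended by one position at each end. This interval has length at most $2k+2\le n$. If $B$ is anchored then $\widehat B$ is not, since the midpoint is the same and the parity of $s$ changes.

Let $C$ be an orbit with $d(C)\ge2$, and put $r=r(C)$. By Lemma 2, we can choose $x_C\in C$ with an anchored mountain $J=1^r0^r$ that is preceded by a free position. Let $z_C$ be obtained from $x_C$ by changing the first 1 of $J$ to 0. This turns $J$ into $\diamond\rho\,\diamond$, where $\rho=1^{r-1}0^{r-1}$.

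Since $d(C)\ge 2$, the vertex $x_C$ has a mountain other than $J$. Let $m\ge1$ be the number of free positions between $J$ and the preceding mountain. Then
$$z_C=\ \cdots\ \underset{a_0}{\diamond}\ \ w\ \ \underset{a_1}{\diamond}\ \underset{a_2}{\diamond}\ \cdots\ \underset{a_{m+1}}{\diamond}\ \rho\ \underset{a_{m+2}}{\diamond}\ \cdots \tag{2}$$
Here $w$ is a nonempty concatenation of mountains of $x_C$, the positions $a_1,\dots,a_{m+1}$ are consecutive, and $J$ runs from $a_{m+1}$ to $a_{m+2}$. The positions $a_0,\dots,a_{m+1}$ are distinct, but $a_{m+2}=a_0$ is possible. Define
$$S_C=\{z_C+a_i:0\le i\le m+1\},\qquad y_C=z_C+a_0 .$$
The set $S_C$ contains both $y_C$ and $x_C=z_C+a_{m+1}$. Our rule is to join $C$ to the orbit of $y_C$.

**Lemma 4.** *If $C'$ is the orbit of $y_C$, then $(d(C'),r(C'))$ is lexicographically smaller than $(d(C),r(C))$.*

*Proof.* Passing from $z_C$ to $y_C$ replaces $\diamond w\,\diamond$ by $1w0$. This does not change $d$, since $w$ is nonempty. If $r=1$, then $d(y_C)=d(z_C)=d(x_C)-1$. If $r\ge2$, then $d(y_C)=d(x_C)$, and the 1s of $\rho$ form a run of length $r-1$ in $y_C$. ∎

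The next lemma shows that the joins do not interfere with each other.

**Lemma 5.** *If $S_C\cap S_{C'}\neq\emptyset$, then $z_C=z_{C'}$.*

*Proof.* Let $v=z_C+a_i\in S_C$, and let $M$ be the mountain of $v$ that runs from $a_i$ to $a_{i+1}$. Changing the first bit of $M$ to 0 gives $z_C$. So it suffices to identify $M$ from $v$ alone.

Let $B$ be the mountain of $v$ containing $p$ or, if $p$ is free, the nearest mountain to the left of $p$. Since $p\in J$, we see from (2) that either $B=M$, or $B=\rho$ and $M$ is the mountain preceding $B$. We claim that the second alternative holds if and only if
$$\widehat B\text{ is anchored, and the next mountain after }B\text{ is longer than }B. \tag{3}$$
(If $B$ is the only mountain, then the next mountain is $B$ itself.) Condition (3) depends only on $v$, so the claim proves the lemma.

Note that every mountain of $x_C$ has length at least $2r$, because it begins with a run of at least $r$ 1s.

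Suppose $B=\rho$. Then $\widehat B=J$ is anchored. The next mountain is a mountain of $x_C$ or is $1w0$, so it is longer than $\rho$. Thus (3) holds.

Suppose $B=M$. We check that (3) fails.

- If $i=m+1$, then $M=J$ is anchored, so $\widehat M$ is not.
- If $1\le i\le m$, then $M=10$. The interval $\widehat M$ has length 4, and its first half $\{a_i-1,a_i\}$ lies outside $J$. So it is not anchored.
- If $i=0$ and $r\ge2$, then the mountain after $M=1w0$ is $\rho$, which is shorter.
- If $i=0$ and $r=1$, then $p=a_{m+2}$, while $\widehat M$ runs from $a_0-1$ to $a_2$. As $m\ge1$, we can have $p\in\widehat M$ only if $p\in\{a_0-1,a_0\}$. In that case $M$ is the only mountain of $v$. ∎

## 5. Proof of the theorem for $n\ge2k+2$

**Step 1: joining every orbit to one with $d=1$.** For each $z$ that occurs as some $z_C$, let $S(z)$ be the union of all $S_C$ with $z_C=z$. By Lemma 5, the sets $S(z)$ are pairwise disjoint. Starting with the routing $f$, treat them one at a time.

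- If $|S(z)|\ge4$, apply Lemma 3 to $S(z)$.
- Otherwise, each $S_C$ in the union has $m=1$ and equals $S(z)=\{z+a,z+a^+,z+a^{++}\}$. Since $z$ has at least four free positions, this set determines $a$, so $y_C=z+a$ and $x_C=z+a^{++}$. Apply Lemma 3 to this pair.

Each application changes the routing only on $S(z)$. So the hypothesis of Lemma 3 holds every time.

We obtain a routing $g$ in which the vertex set of every cycle is a union of orbits, and $x_C$ and $y_C$ lie on the same cycle for every $C$ with $d(C)\ge 2$. By Lemma 4, every cycle of $g$ contains an orbit with $d=1$. The cycles have length at least 3 by Lemma 1. From now on we regard them as undirected cycles of $K(n,k)$.

**Step 2: joining the orbits with $d=1$.** The vertices with $d=1$ are the intervals $t_i=\{i,\dots,i+k-1\}$ for $i\in\mathbb Z_n$, and $f(t_i)=t_{i+k}$. Hence each of their orbits, and so each cycle of $g$, contains one of $t_0,\dots,t_{k-1}$.

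By (2), a member of $S_C$ can have $d=1$ only if it is $y_C$ and $r(C)=1$. In that case the position $a_{m+1}=p-1=2k-1$ is free in it. But this position is matched in each of $t_0,\dots,t_{2k-1}$. So these vertices lie in no $S_C$, and the $2k$ distinct edges
$$e_i=t_it_{i+k}\qquad(0\le i\le 2k-1)$$
are still on our cycles.

For $j=0,\dots,k-2$ in turn, do the following. If $t_j$ and $t_{j+1}$ lie on different cycles, then so do $e_j$ and $e_{j+k+1}$, because $t_{j+k+1}$ is in the orbit of $t_{j+1}$. In that case replace these two edges by
$$t_j\,t_{j+k+1}\qquad\text{and}\qquad t_{j+k}\,t_{j+2k+1}.$$
Both are edges of $K(n,k)$, and the replacement merges the two cycles. No edge $e_i$ is needed twice.

At the end, $t_0,\dots,t_{k-1}$ lie on one cycle, which is therefore a Hamilton cycle. ∎

## 6. The case $n=2k+1$

The graph $K(3,1)$ is a triangle, so it remains to treat $k\ge3$. The paths below are due to Mütze, Standke and Wiechert [9]. The switches and the inductive scheme are from [8].

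Words are now linear. Write $\bar y$ for the complement of $y$, and $y^*$ for the reverse of $\bar y$. The *excess* of a word is its number of 1s minus its number of 0s. Let $D_k$ be the set of Dyck words of length $2k$.

Let $G_k$ be the graph on the words of length $2k$ with excess 0 or 2, in which two words are adjacent if they differ in one bit. Adding the edges $y\bar y$ for all $y$ of excess 0 gives a copy of $K(2k+1,k)$. The isomorphism sends $y$ to $y0$ if its excess is 0, and to $\bar y1$ if its excess is 2.

### The paths

Every nonempty Dyck word is uniquely of the form $1u^*0v$ with $u,v$ Dyck words. Define sequences of words by $P(\varepsilon)=(\varepsilon)$, where $\varepsilon$ is the empty word, and
$$P(1u^*0v)=\big(\,1u^*0v,\quad 1\,P(u)^*\,1v,\quad 0\,\overline{u^*}\,1\,P(v)\,\big). \tag{4}$$
Operations on a sequence are applied to each term. For example,
$$P(10)=(10,11,01),\qquad P(1100)=(1100,1101,1001,1011,0011).$$

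By induction, $P(x)$ is a walk with $2k$ edges from $x$ to $\bar x$ in $G_k$, for each $x\in D_k$. Also by induction, for Dyck words $u,v$,
$$P(uv)\text{ is the walk }P(u)\,v\text{ followed by the walk }\bar u\,P(v). \tag{5}$$

**Lemma 6.** *The walks $P(x)$, $x\in D_k$, are paths that partition the vertices of $G_k$.*

*Proof.* Together they have $(2k+1)|D_k|=\binom{2k+1}{k}$ terms, by the formula for the Catalan numbers. This is the number of vertices, so it suffices to show that every vertex $y$ occurs. We use induction on $k$. Let $e\in\{0,2\}$ be the excess of $y$. We may assume that $y$ is not a Dyck word.

If $y$ starts with 0, cut it at its first return to excess 0. This gives $y=0\overline{u^*}1w$ with $u$ Dyck and $w$ of excess $e$. By induction $w$ lies on some $P(v)$.

If $y$ starts with 1, it has a prefix of excess $e-1$. Write the longest such prefix as $1w^*$. Then $y=1w^*1v$ with $v$ Dyck and $w$ of excess $2-e$. By induction $w$ lies on some $P(u)$.

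In both cases $y$ lies on $P(1u^*0v)$. ∎

Closing each $P(x)$ with the edge $x\bar x$ gives disjoint cycles covering $K(2k+1,k)$.

### Switches

Write $x[i]$ for the $i$th edge of $P(x)$. A *switch* is a set of edges $\sigma=\{x_1[i_1],\dots,x_t[i_t]\}$, with distinct $x_j$, that consists of every second edge of a $2t$-cycle in $G_k$. If these edges lie on $t$ disjoint cycles, exchanging them for the other $t$ edges merges those cycles into one.

By (4) and (5), if $\sigma$ is a switch and $u,v$ are Dyck words, then the following are also switches:
$$u\sigma v=\{(ux_jv)[i_j+|u|]\}_j,\qquad 1\sigma^*0=\{(1x_j^*0)[i_j+1]\}_j .$$
We apply the same notation to families of switches.

Put $b_i=(10)^i$ and, for $i\ge2$, $c_i=1100\,b_{i-2}$. The table lists the switches we need. Its last column gives their edges, computed from (4) and (5), in order around the $2t$-cycle.

| Switch | Edges | Cycle |
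|---|---|---|
| $\alpha_i$, $i\ge2$ | $(1c_i^*0)[5]$, $(1b_{i-1}010)[2]$, $(1b_i0)[1]$ | 00101, 00111; 00110, 10110; 10100, 10101, each prefixed by $1b_{i-2}$ |
| $\beta$ | 111000[1], 101100[5], 101010[2] | 111000, 111001; 011001, 011011; 011010, 111010 |
| $\gamma$ | 11001100[2], 11101000[5], 11011000[1] | 11011100, 10011100; 10011101, 10011001; 11011001, 11011000 |
| $\delta$ | 111000[1], 110100[3], 101100[6], 101010[2] | 111000, 111001; 110001, 110011; 010011, 011011; 011010, 111010 |

A *forest* on $X\subseteq D_k$ is a family of pairwise disjoint switches, involving only words of $X$, whose incidence graph with $X$ is acyclic. It is a *tree* if this incidence graph is connected.

Apply the switches of a tree on $D_k$ one at a time. By disjointness, the edges of each switch are still present when it is applied. By acyclicity, they lie on different cycles. So the result is a Hamilton cycle, and the following lemma completes the proof of the theorem.

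**Lemma 7.** *For $k\ge3$ there is a tree $T_k$ on $D_k$. For $k\ge2$ there is a forest $F_k$ on $D_k$ that has exactly two components, separates $b_k$ from $c_k$, and uses none of $b_k[1]$, $c_k[3]$, $c_k[4]$.*

*Proof.* Take $F_2=\emptyset$, $F_3=\{\delta\}$ and $T_3=\{\alpha_2,\beta\}$. Let $k\ge4$ and use induction. We first construct a tree $U_k$ on the words of $D_k$ that begin with 11, such that
$$U_k\text{ uses none of }\ c_k[3],\ \ c_k[4],\ \ (111000\,b_{k-3})[1]. \tag{6}$$

For $k=4$ there are nine such words, and $U_4$ consists of
$$\begin{aligned}
\alpha_3&=\{11011000[5],\ 11010010[2],\ 11010100[1]\},\\
\gamma&=\{11011000[1],\ 11001100[2],\ 11101000[5]\},\\
\alpha_2\,10&=\{11010010[1],\ 11100010[5],\ 11001010[2]\},\\
1\beta^*0&=\{11010100[3],\ 11110000[2],\ 11100100[6]\}.
\end{aligned}$$

For $k\ge5$, partition the words beginning with 11 into the sets
$$R(i,v)=\{1u0v:u\in D_i\},\qquad 1\le i\le k-1,\quad v\in D_{k-1-i}.$$
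Start with the tree $1100\,T_{k-2}$, which spans the union of the sets with $i=1$. For $i=2,\dots,k-1$ in turn and for each $v$, add the forest $1F_i^*0v$ on $R(i,v)$ and the switch $\alpha_iv$. This switch attaches the two components of that forest to the word $1b_{i-1}010v\in R(i-1,10v)$, which is already in the tree. Let $U_k$ be the resulting family.

We check that its switches are disjoint. On $R(i,v)$ with $i\ge2$, the $\alpha$-switches use only
$$(1c_i^*0v)[5],\qquad (1b_i0v)[1],\qquad (1b_i0v)[2],$$
each at most once. The forest $1F_i^*0v$ avoids these edges, because it uses no edge numbered 1 and $F_i$ avoids $c_i[4]$ and $b_i[1]$. On the single word of $R(1,v)$, the $\alpha$-switches use only edge 2, at most once, while $1100\,T_{k-2}$ uses only edges numbered at least 5.

The last observation also shows that $c_k[3]$ and $c_k[4]$ are unused. Since $F_2$ is empty, only edge 5 is used on the word $111000\,b_{k-3}=1c_2^*0\,b_{k-3}$. This proves (6).

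Now, for every $k\ge4$, put
$$F_k=U_k\cup 10\,T_{k-1},\qquad T_k=U_k\cup10\,F_{k-1}\cup\{\beta\, b_{k-3}\}.$$
The forest $F_k$ has the required properties by (6) and because $10\,T_{k-1}$ uses only edges numbered at least 3.

The switch $\beta\,b_{k-3}$ consists of $(111000\,b_{k-3})[1]$, $(10\,c_{k-1})[5]$ and $(10\,b_{k-1})[2]$. It therefore joins the three components of $U_k\cup10\,F_{k-1}$. Its first edge is otherwise unused by (6). Its second is unused because $F_{k-1}$ avoids $c_{k-1}[3]$. Its third is unused because $10\,F_{k-1}$ uses only edges numbered at least 3. So $T_k$ is a tree on $D_k$. ∎
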